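\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{The universal robust limit theorem under sublinear expectation: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. The universal robust limit theorem of Hu, Jiang, Liang and Peng asserts that, for an i.i.d. sequence under a sublinear expectation and $\alpha\in(1,2)$, the vectors
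\[
\bar S_n=\bigg(\frac1{\sqrt n}\sum_{i=1}^nX_i,\ \frac1n\sum_{i=1}^nY_i,\ \frac1{\sqrt[\alpha]{n}}\sum_{i=1}^nZ_i\bigg)
\]
converge in distribution to the time-one value of a nonlinear L\'evy process, which is described by a fully nonlinear partial integro-differential equation (PIDE). We show that the theorem is false as stated: its hypotheses allow $\bar S_n$ to have no limit. We then give a short, self-contained proof of the sharp statement. Under the original hypotheses, one of which can be dropped, all the conclusions hold along a subsequence of any given subsequence. They hold along the whole sequence if and only if a joint one-step limit exists. The proof includes the uniqueness of the viscosity solution, and it needs neither regularity theory nor doubling of variables.\newline

\textbf{MSC-classification}. 60F05, 60G51, 60G52, 60G65, 45K05

\section{Introduction}

A sublinear expectation $\E$ evaluates a random outcome by its worst case over a family of models. The basic limit result in this setting is Peng's robust central limit theorem \cite{Peng}, which identifies the joint limit of $n^{-1/2}\sum_{i\le n}X_i$ and $n^{-1}\sum_{i\le n}Y_i$ through a fully nonlinear parabolic equation. Bayraktar and Munk \cite{BM} obtained a counterpart for the heavy-tailed sums $n^{-1/\alpha}\sum_{i\le n}Z_i$. Their limit belongs to the class of nonlinear L\'evy processes studied in \cite{HP,NN,DKN}.

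Hu, Jiang, Liang and Peng \cite[Theorem 3.4]{HJLP} considered the three sums together, allowing any dependence between $X_i$, $Y_i$ and $Z_i$. Under conditions (A1)--(A3), recalled in Section 3, they state that $\bar S_n$ converges and that the limit is governed by a PIDE with an uncertainty set $\Theta$ of L\'evy triplets. Their argument uses a sublinear Prokhorov theorem, Peng's theorem, a dyadic construction of the process, the Daniell--Stone and minimax theorems, and a comparison principle from \cite{HP}. Jiang, Hu and Liang \cite{JHL} restate the theorem and derive convergence rates under stronger hypotheses, by monotone scheme analysis. A general route to results of this type is the Chernoff approximation of Blessing, Kupper and Nendel \cite{BK,BKN}. It starts from the convergence of one-step generators and rests on the comparison theory for $\Gamma$-generators in \cite{BDKN}.

The aim of this article is to \emph{prove the universal robust limit theorem by short and elementary arguments}. This cannot be done for the statement as printed, because that statement is false (Theorem \ref{thm:counter}). Conditions (A1)--(A3) concern $(X_1,Y_1)$ and $Z_1$ separately. They determine which drifts, covariances and jump measures occur in the limit, but not which of them occur together, and the pairing may keep changing with $n$. Theorem \ref{thm:main} is the corrected statement. It gives all the conclusions of \cite[Theorem 3.4]{HJLP} along subsequences, and it gives a necessary and sufficient condition (A4) for them to hold along the whole sequence. It therefore covers every case in which the original conclusion is true.

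The simplification comes from finding $\Theta$ first and the process last. A separation argument produces $\Theta$ directly from one summand. Uniqueness for the PIDE follows by mollifying a solution, and the convergence of the sums follows from uniqueness. So does the semigroup law, which then defines the process at all times at once. Beyond calculus, we use only the Hahn--Banach and Arzel\`a--Ascoli theorems and the backward equation of a classical L\'evy process.

Several ingredients are borrowed. The passage to the limit at maximum points is that of Barles and Souganidis \cite{BS}. Mollifying supersolutions of a convex equation is Krylov's device \cite{Kr98}, applied to robust limit theorems in \cite{Kr20,JHL}. Comparing a viscosity supersolution with the linear semigroups is in the spirit of Lions \cite{Lions} and of Nisio semigroups \cite{DKN}; see also Ishii \cite{Ishii}. The Hahn--Banach theorem is also the starting point for $\Theta$ in \cite{HJLP}, and the construction of a process by backward iteration is Peng's \cite{Peng}. A uniform, quantitative form of (A4) is assumed in \cite[Section 2]{JHL} in order to get rates, and an analogous condition for arrays without jumps appears in \cite{LH}. We have not found the counterexample, or the necessity of (A4), in the literature.

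Section 2 fixes the notation and Section 3 states the results. Section 4 proves the limit theorem. Section 5 gives the counterexample by a direct computation.

\section{Preliminaries}

\subsection{Sublinear expectation}

Let $\mathcal H$ be a linear space of real functions on a set $\Omega$, stable under composition with Lipschitz functions. A sublinear expectation $\E:\mathcal H\to\R$ is monotone, subadditive and positively homogeneous, and it preserves constants. In particular,
\begin{equation}\label{eq:sub}
-\E[-V]\le\E[U+V]-\E[U]\le\E[V],\qquad U,V\in\mathcal H.
\end{equation}
Write $C_{b,Lip}$ for the bounded Lipschitz functions. Equality and convergence in distribution are tested on $C_{b,Lip}$. A vector $V$ is independent from a vector $U$ if $\E[\phi(U,V)]=\E[\E[\phi(u,V)]_{u=U}]$ for all $\phi\in C_{b,Lip}$. A sequence is i.i.d. if its terms have the same distribution and each is independent from the vector of its predecessors. A \emph{nonlinear L\'evy process} is a c\`adl\`ag process $(\tilde L_t)_{t\in[0,1]}$ with $\tilde L_0=0$ such that, for $t_1\le\dots\le t_k\le s\le t$, the increment $\tilde L_t-\tilde L_s$ is distributed as $\tilde L_{t-s}$ and is independent from $(\tilde L_{t_1},\dots,\tilde L_{t_k})$.

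We write $C_b^k$ for the functions with bounded continuous derivatives of orders $0,\dots,k$, and $\|\cdot\|_k$ for the corresponding norm. The symmetric and the nonnegative definite $d\times d$ matrices are denoted by $\mathbb S(d)$ and $\mathbb S_+(d)$. Points of $\R^{3d}$ are written $w=(x,y,z)$, and
\[
\Delta_tw:=(\sqrt t\,x,\ ty,\ t^{1/\alpha}z),\qquad \beta(w):=\frac{|w|^2}{1+|w|^2}.
\]

\subsection{Uncertainty sets and the PIDE}

Fix $\alpha\in(1,2)$. A finite measure $\mu$ on the unit sphere $S\subset\R^d$ defines the $\alpha$-stable L\'evy measure
\[
F_\mu(B)=\int_S\mu(de)\int_0^\infty\mathbf 1_B(re)\frac{dr}{r^{1+\alpha}}.
\]
Let $\mathcal L$ be a nonempty convex set of such measures, compact for the weak convergence of $\mu$. (The positive lower bound on $\mu(S)$ imposed in \cite{HJLP} is not needed.) Then $\sup_{F\in\mathcal L}\int|\lambda|\wedge|\lambda|^2F(d\lambda)<\infty$.

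Put $\delta_\lambda\varphi(z)=\varphi(z+\lambda)-\varphi(z)-\langle D\varphi(z),\lambda\rangle$ and $\mathfrak F=C_b^3(\R^d)\times\R^d\times\mathbb S(d)$. A triplet $\theta=(F,q,Q)\in\mathcal L\times\R^d\times\mathbb S_+(d)$ acts linearly on $\mathfrak F$ by
\[
\ell_\theta(\varphi,p,A):=\int_{\R^d}\delta_\lambda\varphi(0)F(d\lambda)+\langle p,q\rangle+\frac12\mathrm{tr}[AQ].
\]
This expression is affine and continuous in $\theta$, because $e\mapsto\int_0^\infty\delta_{re}\varphi(0)r^{-1-\alpha}dr$ is continuous on $S$. For $f\in C_b^3(\R^{3d})$ and a nonempty compact set $\Theta$ of triplets, define
\[
Jf:=\big(f(0,0,\cdot),D_yf(0),D_x^2f(0)\big),\qquad
\A^\theta f(w):=\ell_\theta\big(J[f(w+\cdot)]\big),\qquad
\A f:=\sup_{\theta\in\Theta}\A^\theta f.
\]
The map $J$ is onto $\mathfrak F$: take $f=\varphi(z)+\chi(x,y)(\langle p,y\rangle+\frac12\langle Ax,x\rangle)$ with a smooth cutoff $\chi$ equal to $1$ near $0$. Taylor's formula and the scaling of $F_\mu$ give
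\begin{equation}\label{eq:A}
\|\A(f+g)-\A f\|_0\le C\big(\|Dg\|_0+\|D^2g\|_0\big),\qquad
\A(f\circ\Delta_t)=t\,(\A f)\circ\Delta_t.
\end{equation}
The PIDE of \cite{HJLP} is
\begin{equation}\label{PIDE}
\partial_tu-\A u=0\ \text{ on }(0,1]\times\R^{3d},\qquad u(0,\cdot)=\phi.
\end{equation}
Let $C_b^{2,3}$ denote the bounded functions of $(t,w)$ with bounded continuous derivatives up to order two in $t$ and three in $w$. We use the same notion of solution as \cite{HJLP}.

\begin{definition}
A bounded continuous function $u$ on $[0,1]\times\R^{3d}$ with $u(0,\cdot)=\phi$ is a viscosity solution of (\ref{PIDE}) if the following holds. Whenever $\psi\in C_b^{2,3}((0,1]\times\R^{3d})$ satisfies $\psi\ge u$ (resp. $\psi\le u$) with equality at some point, we have $\partial_t\psi\le\A\psi$ (resp. $\partial_t\psi\ge\A\psi$) at that point.
\end{definition}

Each $\A^\theta$ generates a classical L\'evy process, whose transition semigroup we call $P^\theta_t$. We need two standard facts about it. For $g\in C_b^\infty$, the function $P_t^\theta g(w)$ is $C_b^\infty$ in $(t,w)$ and $\partial_tP^\theta_tg=\A^\theta P_t^\theta g$, by It\^o's formula. For $\phi\in C_{b,Lip}$, $\|P^\theta_t\phi-\phi\|_0\to0$ as $t\downarrow0$, by stochastic continuity.

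\section{Main results}

Let $W_i=(X_i,Y_i,Z_i)$, $i\ge1$, be i.i.d. $\R^{3d}$-valued random variables on $(\Omega,\mathcal H,\E)$, so that $\bar S_n=\Delta_{1/n}(W_1+\dots+W_n)$. As in \cite{HJLP}, it is understood that quadratic forms in $X_1$ belong to $\mathcal H$. The hypotheses of \cite{HJLP} are the following.

\begin{description}
\item[(A1)] $\E[X_1]=\E[-X_1]=0$, and $\E[(|X_1|^2-\gamma)^+]+\E[(|Y_1|-\gamma)^+]\to0$ as $\gamma\to\infty$.
\item[(A2)] $\E[Z_1]=\E[-Z_1]=0$, and $\sup_n n^{-1/\alpha}\,\E[|Z_1+\dots+Z_n|]<\infty$.
\item[(A3)] For every $\varphi\in C_b^3(\R^d)$, uniformly in $z$ as $s\downarrow0$,
\[
\frac1s\E\big[\varphi(z+s^{1/\alpha}Z_1)-\varphi(z)\big]\longrightarrow\sup_{F\in\mathcal L}\int_{\R^d}\delta_\lambda\varphi(z)F(d\lambda).
\]
\end{description}

The function $G(p,A)=\E[\langle p,Y_1\rangle+\frac12\langle AX_1,X_1\rangle]$ is sublinear on a finite-dimensional space and monotone in $A$. Hence there is a compact convex set $\Gamma\subset\R^d\times\mathbb S_+(d)$ with $G(p,A)=\max_{(q,Q)\in\Gamma}\{\langle p,q\rangle+\frac12\mathrm{tr}[AQ]\}$. The joint behaviour of the three components is recorded by the sublinear functionals
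\[
H_n(\varphi,p,A):=\E\Big[n\big(\varphi(n^{-1/\alpha}Z_1)-\varphi(0)\big)+\langle p,Y_1\rangle+\frac12\langle AX_1,X_1\rangle\Big]
\]
on $\mathfrak F$. For an infinite set $\N\subset\mathbb N$, we consider the condition

\begin{description}
\item[(A4)] For every $v\in\mathfrak F$, $H_n(v)$ converges as $n\to\infty$ along $\N$.
\end{description}

\begin{theorem}\label{thm:main}
Assume (A1) and (A3), and let $\N\subset\mathbb N$ be infinite.
\begin{description}
\item[(i)] Condition (A4) holds along some infinite subset of $\N$.
\item[(ii)] Suppose that (A4) holds along $\N$. Then there are a nonempty compact convex set $\Theta\subset\mathcal L\times\Gamma$, which in particular satisfies
\[
\sup_{(F,q,Q)\in\Theta}\Big\{\int_{\R^d}|\lambda|\wedge|\lambda|^2F(d\lambda)+|q|+|Q|\Big\}<\infty,
\]
and a nonlinear L\'evy process $(\tilde L_t)_{t\in[0,1]}$ under a sublinear expectation $\Et$, with the following properties. For every $\phi\in C_{b,Lip}(\R^{3d})$, the function $u^\phi(t,w)=\Et[\phi(w+\tilde L_t)]$ is the unique viscosity solution of (\ref{PIDE}), and
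\[
\lim_{\N\ni n\to\infty}\E[\phi(\bar S_n)]=\Et[\phi(\tilde L_1)]=u^\phi(1,0).
\]
Moreover, $\tilde L_t$ is distributed as $\Delta_t\tilde L_1$, and for $f\in C_b^3(\R^{3d})$,
\begin{equation}\label{eq:LK}
\lim_{t\downarrow0}\frac{\Et[f(\tilde L_t)]-f(0)}{t}=\max_{\theta\in\Theta}\ell_\theta(Jf)=\lim_{\N\ni n\to\infty}H_n(Jf).
\end{equation}
\item[(iii)] If $\bar S_n$ converges in distribution along $\N$, then (A4) holds along $\N$.
\end{description}
\end{theorem}

Theorem 3.4 of \cite{HJLP} asserts the conclusions of (ii), up to the word ``Moreover'', for $\N=\mathbb N$ under (A1)--(A3) alone. By (ii) and (iii), these conclusions hold exactly when (A4) does. The next result shows that (A4) is a real restriction.

\begin{theorem}\label{thm:counter}
For $d=1$ and every $\alpha\in(1,2)$, there are an i.i.d. sequence satisfying (A1)--(A3), with $\mu(S)\in[\frac12,1]$ for all $F_\mu\in\mathcal L$, and a function $\phi\in C_{b,Lip}(\R^3)$ such that $\E[\phi(\bar S_n)]$ does not converge.
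\end{theorem}

\begin{remark}
The gap in \cite{HJLP} is in the last paragraph of the proof of Theorem 4.1, where uniqueness for the PIDE is used to pass from a subsequence to the whole sequence. The set $\Theta$ is obtained there from the subsequential limit, so the PIDE itself may depend on the subsequence. Our example does not contradict the error bounds of \cite{JHL}, whose hypotheses imply (A4).
\end{remark}

In the following situations the original statement is correct.

\begin{corollary}
Assume (A1), (A3) and one of the following:
\begin{description}
\item[(a)] $\mathcal L$ or $\Gamma$ is a singleton;
\item[(b)] $Z_1$ is independent from $(X_1,Y_1)$, or $(X_1,Y_1)$ is independent from $Z_1$.
\end{description}
Then Theorem \ref{thm:main}(ii) holds with $\N=\mathbb N$ and $\Theta=\mathcal L\times\Gamma$.
\end{corollary}

\begin{proof}
Write $H_n(\varphi,p,A)=\E[U_n+V]$, where $U_n$ is the term containing $Z_1$. By (A3) it suffices to show that $\E[U_n+V]-\E[U_n]-\E[V]\to0$. In case (a), either $\E[U_n]+\E[-U_n]\to0$ or $\E[V]+\E[-V]=0$, and (\ref{eq:sub}) applies. In case (b), the difference vanishes if $X_1$ and $Y_1$ are replaced in $V$ by their projections onto the ball of radius $\gamma$. This replacement changes it by at most $C\,\E[(|X_1|^2-\gamma^2)^++(|Y_1|-\gamma)^+]$, uniformly in $n$. Let $\gamma\to\infty$.
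\end{proof}

Case (a) contains Peng's theorem for test functions in $C_{b,Lip}$ (take $Z_1=0$ and $\mathcal L=\{0\}$). It also contains the multidimensional stable limit theorem \cite[Corollary 3.6]{HJLP} (take $X_1=Y_1=0$).

\section{Proof of Theorem \ref{thm:main}}

We assume (A1) and (A3) throughout this section.

\subsection{L\'evy--Khintchine representation}

The first lemma proves part (i) and defines $\Theta$.

\begin{lemma}\label{lem:theta}
For each $v\in\mathfrak F$ the sequence $H_n(v)$ is bounded, and (A4) holds along some infinite subset of $\N$. Any pointwise limit $H$ of a subsequence of $(H_n)$ has the form $H=\max_{\theta\in\Theta}\ell_\theta$, with $\Theta\subset\mathcal L\times\Gamma$ nonempty, compact and convex.
\end{lemma}

\begin{proof}
Let $K=\mathcal L\times\Gamma$, a convex compact metrizable set. By subadditivity and (A3) at $z=0$,
\begin{equation}\label{eq:dom}
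\limsup_{n\to\infty}H_n(v)\le\max_{\theta\in K}\ell_\theta(v).
\end{equation}
Hence $\limsup_n|H_n(v)-H_n(v')|\le\max_K|\ell_\theta(v-v')|$, and $v'=0$ gives boundedness. Since $C(K)$ is separable, $\mathfrak F$ has a countable subset that is dense for the seminorm $\max_K|\ell_\theta(\cdot)|$. A diagonal subsequence of $(H_n)_{n\in\N}$ converges on this subset, and therefore on $\mathfrak F$.

A limit $H$ is sublinear. The set $\Theta:=\{\theta\in K:\ell_\theta\le H\}$ is compact and convex. Given $v_0$, the Hahn--Banach theorem provides a linear functional $\ell\le H$ with $\ell(v_0)=H(v_0)$. The set $\{\ell_\theta:\theta\in K\}$ is convex and compact for pointwise convergence on $\mathfrak F$. If it did not contain $\ell$, strict separation would give a $v$ with $H(v)\ge\ell(v)>\max_K\ell_\theta(v)$, contrary to (\ref{eq:dom}). So $\ell=\ell_\theta$ for some $\theta\in\Theta$.
\end{proof}

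\subsection{Estimate for one step}

For $f\in C_{b,Lip}(\R^{3d})$, set
\[
T_nf(w):=\E[f(w+\Delta_{1/n}W_1)],\qquad\A_nf:=n(T_nf-f).
\]
The operator $T_n$ is monotone and sublinear, and it commutes with translations and with adding constants. It is thus a contraction for $\|\cdot\|_0$ and does not increase Lipschitz constants. The i.i.d. property gives $\E[\phi(\bar S_n)]=T_n^n\phi(0)$.

\begin{lemma}\label{lem:step}
For $f\in C_b^3(\R^{3d})$, we have $\A_nf(0)-H_n(Jf)\to0$. Moreover, $\|\A_nf\|_0\le C\|f\|_2$, with $C$ independent of $n$ and $f$.
\end{lemma}

\begin{proof}
Put $(\xi,\eta,\zeta)=\Delta_{1/n}W_1$ and
\[
U=|X_1|^2+|Y_1|,\qquad\rho=1\wedge|\zeta|,\qquad\sigma=1\wedge(|\xi|+|\eta|+|\zeta|).
\]
Expanding about $(0,0,\zeta)$, to first order in $y$ and second order in $x$, we get
\[
f(\xi,\eta,\zeta)=f(0,0,\zeta)+\langle D_xf(0),\xi\rangle+\langle D_yf(0),\eta\rangle+\frac12\langle D_x^2f(0)\xi,\xi\rangle+r,
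\]
where $|r|\le C_f\{(|\xi|^2+|\eta|)\sigma+|\xi|\rho\}$. The term $|\xi|\rho$ comes from replacing $D_xf(0,0,\zeta)$ by $D_xf(0)$. By (A1) and (\ref{eq:sub}), the term linear in $\xi$ does not affect the expectation, so $|\A_nf(0)-H_n(Jf)|\le\E[n|r|]$. For $\gamma,\varepsilon>0$, the inequalities $\sqrt U\le\sqrt\gamma+\sqrt{(U-\gamma)^+}$ and $ab\le\varepsilon a^2+b^2/\varepsilon$ yield
\[
\frac{n|r|}{C_f}\le U\sigma+\sqrt{nU}\rho
\le\gamma\sigma+\sqrt\gamma\,n^{\frac12-\frac1\alpha}|Z_1|+\varepsilon n\rho^2+(1+\varepsilon^{-1})(U-\gamma)^+.
\]
The expectations of the first two terms on the right tend to $0$, since $\E[|W_1|]<\infty$ and $\alpha<2$. Also $\E[n\rho^2]\le2H_n(\beta(0,0,\cdot),0,0)$ is bounded in $n$. Letting $n\to\infty$, then $\gamma\to\infty$, then $\varepsilon\to0$ proves the first claim.

In particular, $\A_ng(0)$ is bounded in $n$ for each of the finitely many functions $g=\beta$ and $g=\pm\sin w_i$, $1\le i\le3d$. Since
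\[
f(w)-f(0)\le\sum_{i=1}^{3d}\partial_if(0)\sin w_i+C\|f\|_2\,\beta(w),
\]
sublinearity gives $\A_nf(0)\le C\|f\|_2$. Apply this to the translates of $\pm f$, and use $\A_nf\ge-\A_n(-f)$.
\end{proof}

\subsection{Uniqueness for the PIDE}

In this subsection $\Theta$ is any nonempty compact set of triplets. Let $0<T\le1$. We say that a bounded continuous function $u$ on $[0,T]\times\R^{3d}$ has \emph{property (M)} if, for all $0\le a<b\le T$ and $\psi\in C_b^{2,3}([a,b]\times\R^{3d})$,
\begin{align*}
\partial_t\psi\ge\A\psi\ \text{ and }\ \psi(a,\cdot)\ge u(a,\cdot)&\quad\Longrightarrow\quad\psi\ge u,\\
\partial_t\psi\le\A\psi\ \text{ and }\ \psi(a,\cdot)\le u(a,\cdot)&\quad\Longrightarrow\quad\psi\le u.
\end{align*}
This property is preserved by restrictions and shifts in time. By (\ref{eq:A}), it also passes from $u$ to $(s,w)\mapsto u(ts,\Delta_tw)$ for $0<t\le1$.

\begin{lemma}\label{lem:M}
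Every viscosity solution $u$ of (\ref{PIDE}) has property (M).
\end{lemma}

\begin{proof}
Suppose that the first implication fails. Then $u>\psi$ at some $(t_1,w_1)$ with $a<t_1<b$. Choose $\delta>0$ such that $(u-\psi)(t_1,w_1)>\delta/(b-t_1)$, and $M>\|u-\psi\|_0$. For $\varepsilon\in(0,1)$, let
\[
\psi_1(t,w)=\psi(t,w)+\frac{\delta}{b-t}+M\beta(\varepsilon(w-w_1)).
\]
The function $u-\psi_1$ is positive at $(t_1,w_1)$. It is negative for $t=a$, for $t$ near $b$, and for large $|w|$. So it attains its maximum $c$ at a point with $a<t<b$. Let $\chi\in C_c^\infty((a,b))$ take values in $[0,1]$ and equal $1$ near that time. Then $\chi(\psi_1+c)+(1-\chi)\sup u$ is an admissible test function. At the maximum point, by (\ref{eq:A}),
\[
\partial_t\psi+\delta\le\partial_t\psi_1\le\A\psi_1\le\A\psi+CM\varepsilon.
\]
For small $\varepsilon$ this contradicts $\partial_t\psi\ge\A\psi$. For the second implication, subtract the two penalty terms and argue at a minimum.
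\end{proof}

\begin{proposition}\label{prop:unique}
Two functions $u,v$ on $[0,T]\times\R^{3d}$ with property (M) and the same initial value $\phi\in C_{b,Lip}$ are equal. In particular, (\ref{PIDE}) has at most one viscosity solution.
\end{proposition}

\begin{proof}
Let $\theta\in\Theta$, and let $g\in C_b^\infty$ satisfy $g\le v(a,\cdot)$. The function $\psi(t,\cdot)=P^\theta_{t-a}g$ satisfies $\partial_t\psi=\A^\theta\psi\le\A\psi$, so $\psi\le v$. As $v(a,\cdot)$ is a bounded pointwise limit of such functions $g$, we obtain
\begin{equation}\label{eq:super}
v(a+s,\cdot)\ge P_s^\theta v(a,\cdot),\qquad0\le a\le a+s\le T.
\end{equation}
Take a smooth probability density $m$ with compact support in $(0,1)\times\R^{3d}$, and put
\[
v^\varepsilon(t,w)=\int v(t+\varepsilon r,w+\varepsilon e)\,m(r,e)\,dr\,de,\qquad0\le t\le T-\varepsilon.
\]
Then $v^\varepsilon\in C_b^\infty$. Since $P_s^\theta$ is linear and commutes with translations, $v^\varepsilon$ also satisfies (\ref{eq:super}). Differentiating at $s=0$ gives $\partial_tv^\varepsilon\ge\A^\theta v^\varepsilon$ for every $\theta\in\Theta$, that is, $\partial_tv^\varepsilon\ge\A v^\varepsilon$.

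By (\ref{eq:super}) with $a=0$, there are constants $c_\varepsilon\to0$ with $v^\varepsilon(0,\cdot)+c_\varepsilon\ge\phi$. Property (M) for $u$ now gives $u\le v^\varepsilon+c_\varepsilon$ on $[0,T-\varepsilon]\times\R^{3d}$. Letting $\varepsilon\to0$ and using continuity, we get $u\le v$. Exchange the roles of $u$ and $v$.
\end{proof}

\subsection{Connection to PIDE}

Assume from now on that (A4) holds along $\N$, and take $\Theta$ from Lemma \ref{lem:theta}. By Lemma \ref{lem:step}, $\A_nf(0)\to\A f(0)$ along $\N$ for every $f\in C_b^3$. Given $\phi\in C_{b,Lip}$, set $u_n(k/n,\cdot)=T_n^k\phi$ for $0\le k\le n$, and interpolate linearly in time.

\begin{proposition}\label{prop:conv}
Along $\N$, the functions $u_n$ converge locally uniformly to the unique viscosity solution $u^\phi$ of (\ref{PIDE}).
\end{proposition}

\begin{proof}
The functions $u_n$ are bounded by $\|\phi\|_0$ and uniformly Lipschitz in $w$. For $f\in C_b^3$, Lemma \ref{lem:step} and the contraction property give $\|T_n^{k+1}f-T_n^kf\|_0\le C\|f\|_2/n$. Hence
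\[
\|u_n(t,\cdot)-u_n(s,\cdot)\|_0\le2\|\phi-f\|_0+C\|f\|_2|t-s|.
\]
Since $\|\phi-f\|_0$ can be made arbitrarily small, $(u_n)$ is equicontinuous. By the Arzel\`a--Ascoli theorem and Proposition \ref{prop:unique}, it suffices to show that the locally uniform limit $u$ of a subsequence is a viscosity solution. Clearly $u(0,\cdot)=\phi$.

Let $\psi\ge u$ be a test function, with equality at $(t_0,w_0)$, $t_0>0$. For $M=\|\phi\|_0+\|\psi\|_0+2$ and $\varepsilon\in(0,1)$, put
\[
\psi_1(t,w)=\psi(t,w)+(t-t_0)^2+M\beta(\varepsilon(w-w_0)).
\]
We have $u_n-\psi_1\le-1$ for $w$ outside a ball that does not depend on $n$, while $u-\psi_1\le-(t-t_0)^2-M\beta(\varepsilon(w-w_0))$ with equality at $(t_0,w_0)$. So, for large $n$ in the subsequence, $u_n-\psi_1$ attains its maximum $c_n$ over $\{\frac1n,\frac2n,\dots,1\}\times\R^{3d}$ at points $(t_n,w_n)\to(t_0,w_0)$. Apply $T_n$ to the inequality $u_n(t_n-\frac1n,\cdot)\le\psi_1(t_n-\frac1n,\cdot)+c_n$ and evaluate at $w_n$. This gives
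\begin{equation}\label{eq:scheme}
n\big[\psi_1(t_n,w_n)-\psi_1(t_n-\tfrac1n,w_n)\big]\le\A_nf_n(0),\qquad f_n:=\psi_1(t_n-\tfrac1n,w_n+\cdot).
\end{equation}
The functions $f_n$ are bounded in $C_b^3$ and converge uniformly to $f:=\psi_1(t_0,w_0+\cdot)$. By the interpolation inequality $\|g\|_2\le C\|g\|_0^{1/3}\|g\|_3^{2/3}$, they converge in $C_b^2$. Subadditivity and Lemma \ref{lem:step} give $|\A_nf_n(0)-\A_nf(0)|\le C\|f_n-f\|_2\to0$. Passing to the limit in (\ref{eq:scheme}), we find at $(t_0,w_0)$ that
\[
\partial_t\psi\le\A\psi_1\le\A\psi+CM\varepsilon.
\]
Let $\varepsilon\to0$. If $\psi\le u$, subtract the penalty terms and use minima; the inequalities are then reversed.
\end{proof}

\subsection{The construction of the nonlinear L\'evy process}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $\mathcal E_t[\phi]:=u^\phi(t,0)$. By Proposition \ref{prop:conv}, $\mathcal E_t$ is a sublinear expectation on $C_{b,Lip}$, the function $u^\phi(t,w)=\mathcal E_t[\phi(w+\cdot)]$ is Lipschitz in $w$, and $\E[\phi(\bar S_n)]\to\mathcal E_1[\phi]$ along $\N$. Apply Proposition \ref{prop:unique} to $u^\phi(t+\cdot,\cdot)$ and to $(s,w)\mapsto u^\phi(ts,\Delta_tw)$, each compared with the solution that has the same initial value. This yields
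\begin{equation}\label{eq:semi}
\mathcal E_{s+t}[\phi]=\mathcal E_s\big[w\mapsto\mathcal E_t[\phi(w+\cdot)]\big]\quad(s+t\le1),\qquad
\mathcal E_t[\phi]=\mathcal E_1[\phi\circ\Delta_t].
\end{equation}

We use the same canonical space as \cite{HJLP}. Let $\tilde L$ be the coordinate process on the c\`adl\`ag paths $[0,1]\to\R^{3d}$ that start at $0$ and have continuous $x$ and $y$ components. For $0=t_0<\dots<t_k=1$ and $\Phi\in C_{b,Lip}(\R^{3dk})$, define
\[
\Et\big[\Phi(\tilde L_{t_1}-\tilde L_{t_0},\dots,\tilde L_{t_k}-\tilde L_{t_{k-1}})\big]
\]
by applying $\mathcal E_{t_j-t_{j-1}}$ to the $j$th variable of $\Phi$, in the order $j=k,\dots,1$. Each step produces a bounded Lipschitz function of the remaining variables. For a given partition the random variable determines $\Phi$, because the increments take all possible values. By (\ref{eq:semi}), inserting a point in the partition does not change the result. So $\Et$ is a well-defined sublinear expectation on these cylinder functions. By its definition, $\tilde L_t-\tilde L_s$ has distribution $\mathcal E_{t-s}$ and is independent from any finite set of values of $\tilde L$ on $[0,s]$. Thus $\tilde L$ is a nonlinear L\'evy process and $u^\phi(t,w)=\Et[\phi(w+\tilde L_t)]$.

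It remains to prove the first equality in (\ref{eq:LK}); the second is Lemma \ref{lem:theta}. For $f\in C_b^3$, the function $\A f$ is bounded and Lipschitz by (\ref{eq:A}). Given $\varepsilon>0$, choose $g\in C_b^\infty$ with $\|g-\A f\|_0\le\varepsilon$. There is a constant $c$ with $\|\A(f+tg)-\A f\|_0\le ct$. Hence $\psi_\pm=f+tg\pm(\varepsilon t+ct^2)$ satisfy $\pm(\partial_t\psi_\pm-\A\psi_\pm)\ge0$, and property (M) gives $\psi_-\le u^f\le\psi_+$. Therefore $|\mathcal E_t[f]-f(0)-t\A f(0)|\le2\varepsilon t+ct^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Here (A4) is not assumed. Consider two infinite subsets of $\N$ along which $H_n$ converges pointwise. By (ii) and the convergence of $\bar S_n$ along $\N$, they lead to the same $\mathcal E_1$. By (\ref{eq:semi}) they lead to the same $\mathcal E_t$ for all $t$. By (\ref{eq:LK}) and the surjectivity of $J$, the two limits of $H_n$ coincide. Together with (i), this proves (A4) along $\N$.
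\end{proof}

\section{An example}

We now prove Theorem \ref{thm:counter}. Of the three models below, two supply the extreme jump intensities. The third is the only one with a drift, and its jump intensity oscillates slowly between the extremes. Condition (A3) cannot detect this oscillation, but a test function that rewards the drift can.

Let $d=1$, $\nu(d\lambda)=|\lambda|^{-1-\alpha}d\lambda$ and $\mathcal L=\{c\nu:\frac14\le c\le\frac12\}$. For $r\ge1$, put
\[
k_1(r)=\frac14,\qquad k_2(r)=\frac12,\qquad k_3(r)=\frac38+\frac18\sin\big(\log(1+\log r)\big).
\]
These functions take values in $[\frac14,\frac12]$, and $k_j(cr)-k_j(r)\to0$ as $r\to\infty$ for each $c>0$. The measure $k_j(|r|)\mathbf 1_{\{|r|\ge1\}}\nu(dr)$ has mass at most $1/\alpha<1$. Add an atom at $0$ to make it a symmetric probability measure $\pi_j$. Let $y_1=y_2=0$ and $y_3=1$. Take $X_i=0$, and for Lipschitz $f$ prescribe
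\[
\E[f(Y_1,Z_1)]=\max_{j=1,2,3}\int f(y_j,r)\,\pi_j(dr).
\]
To obtain an i.i.d. sequence, let $(Y_i,Z_i)$ be the coordinates of $(\R^2)^{\mathbb N}$, let $\mathcal H$ consist of the Lipschitz functions of finitely many coordinates, and apply this functional to one pair at a time, from the last to the first.

\medskip
\emph{Step 1. The hypotheses hold.} Condition (A1) is clear, and $\E[\pm Z_1]=0$ by symmetry. Let $\varphi$ have bounded first and second derivatives, so that $|\delta_\lambda\varphi(z)|\le C(|\lambda|\wedge\lambda^2)$. By symmetry and a change of variables,
\begin{align}
\frac1s\int\big[\varphi(z+s^{1/\alpha}r)-\varphi(z)\big]\pi_j(dr)
&=\int_{|\lambda|\ge s^{1/\alpha}}\delta_\lambda\varphi(z)\,k_j(s^{-1/\alpha}|\lambda|)\,\nu(d\lambda)\label{eq:ex1}\\
&=k_j(s^{-1/\alpha})\int\delta_\lambda\varphi(z)\,\nu(d\lambda)+o(1).\label{eq:ex2}
\end{align}
By dominated convergence, the error tends to $0$ uniformly in $z$ as $s\downarrow0$. Since $k_1\le k_3\le k_2$, taking the maximum over $j$ gives (A3).

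For $\varphi(z)=\sqrt{1+z^2}$, (\ref{eq:ex1}) gives $\E[\varphi(z+n^{-1/\alpha}Z_1)]\le\varphi(z)+C/n$. Iterating $n$ times, we get $n^{-1/\alpha}\E[|Z_1+\dots+Z_n|]\le1+C$. This is (A2).

\medskip
\emph{Step 2. The sums do not converge.} Put $\kappa=\int(1-\cos\lambda)\,\nu(d\lambda)\in(0,\infty)$ and $c_{j,n}=\int\cos(n^{-1/\alpha}r)\,\pi_j(dr)$. By (\ref{eq:ex1}) and (\ref{eq:ex2}),
\begin{equation}\label{eq:c}
0\le n(1-c_{j,n})\le\frac\kappa2,\qquad n(1-c_{j,n})=\kappa\,k_j(n^{1/\alpha})+o(1).
\end{equation}
Take $\phi(x,y,z)=\kappa\,(y^+\wedge1)+\cos z$. We claim that, for $0\le i\le n$,
\[
T_n^i\phi(x,y,z)=\kappa\Big(y+\frac in\Big)+c_{3,n}^{\,i}\cos z\qquad\text{whenever }0\le y\le1-\frac in.
\]
This is clear for $i=0$. If it holds for some $i<n$, then for $0\le y\le1-(i+1)/n$,
\[
T_n^{i+1}\phi(x,y,z)=\max_{j=1,2,3}\Big\{\kappa\Big(y+\frac{i+y_j}n\Big)+c_{3,n}^{\,i}\,c_{j,n}\cos z\Big\}.
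\]
Compared with $j=1,2$, the choice $j=3$ gains $\kappa/n$ in the first term. By (\ref{eq:c}), it loses at most $\kappa/(2n)$ in the second. So the maximum is attained at $j=3$, which proves the claim.

Taking $i=n$ and $w=0$, we conclude that
\[
\E[\phi(\bar S_n)]=\kappa+c_{3,n}^{\,n}=\kappa+\exp\big(-\kappa\,k_3(n^{1/\alpha})\big)+o(1).
\]
The sequence $\log(1+\alpha^{-1}\log n)$ tends to infinity and its increments tend to $0$. Hence the limit points of $\E[\phi(\bar S_n)]$ fill the interval $[\kappa+e^{-\kappa/2},\,\kappa+e^{-\kappa/4}]$. This proves Theorem \ref{thm:counter}.\ \rule{0.5em}{0.5em}

\begin{remark}
Along a subsequence with $k_3(n^{1/\alpha})\to c$, (\ref{eq:ex2}) shows that (A4) holds and that $\Theta$ is the triangle with vertices $(\frac14\nu,0,0)$, $(\frac12\nu,0,0)$ and $(c\nu,1,0)$. As $c$ ranges over $[\frac14,\frac12]$, these triangles are all different, yet they have the same projections $\mathcal L$ and $\Gamma=[0,1]\times\{0\}$. If $k_3$ is replaced by a constant in $[\frac14,\frac12]$, then (A4) holds along $\mathbb N$, and Theorem \ref{thm:main} gives a limit whose uncertainty set is not a product.
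\end{remark}

\end{document}
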